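\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\AB}{\operatorname{AB}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[The bicentralizer of a free Araki--Woods factor]
{A short Fock space proof that free Araki--Woods factors have trivial bicentralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Houdayer's theorem that the free quasi-free state on a type $\mathrm{III}_1$ free Araki--Woods factor has trivial bicentralizer. We write down one sequence in the asymptotic centralizer and check, by a computation with two isometries, that only the scalars asymptotically commute with it. The same argument covers every nontrivial orthogonal representation.
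\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a faithful normal state on a von Neumann algebra $M$, and put $\|a\|_\varphi=\varphi(a^*a)^{1/2}$. The \emph{asymptotic centralizer} $\AC(\varphi)$ consists of the bounded sequences $(x_k)$ in $M$ with $\|x_k\varphi-\varphi x_k\|\to0$. The \emph{bicentralizer} $\AB(\varphi)$ consists of the $a\in M$ such that $[x_k,a]\to0$ ultrastrongly for every $(x_k)\in\AC(\varphi)$. We give a new proof of the following theorem.

\begin{theorem}[Houdayer \cite{Ho}]\label{A}
Let $H_\R$ be separable, and let $M=\Gamma(H_\R,U_t)''$ be a free Araki--Woods factor of type $\mathrm{III}_1$ with free quasi-free state $\varphi$. Then $\AB(\varphi)=\C$. Consequently, there is a faithful normal state $\psi$ on $M$ with $(M^\psi)'\cap M=\C$.
\end{theorem}

\subsection*{Earlier proofs}
The original proof \cite{Ho} rests on three results from Vaes's exposition \cite{Va} of Shlyakhtenko's work. These are a decomposition of $(M,\varphi)$ as a free product of three algebras, a construction of almost invariant analytic unitaries in each of them, and a generalization of Barnett's $14\varepsilon$ lemma \cite{Ba}. The decomposition is itself a structure theorem: when $U$ is a sum of two nontrivial plane rotations, it cannot be obtained by splitting $U$.

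The most direct later proof we know is the case $q=0$ of the work of Houdayer and Isono \cite{HI20} on $q$-deformed algebras; see also the final remark of \cite{HM25}. There, approximate eigenvectors of $U$ produce an almost periodic algebra in the ultrapower $M^\omega$ that is free from $M$. This requires $U$ to have a nonzero weakly mixing part. The almost periodic case needs a separate theorem, from \cite{Co}, \cite{Sh} or \cite{HI17}.

Theorem~\ref{A} also follows from general results on free products (Houdayer and Ueda \cite{HU}) and on semisolid factors (Houdayer and Isono \cite{HI17}). Recently Houdayer and Marrakchi \cite{HM26} proved Connes' bicentralizer conjecture for all type $\mathrm{III}_1$ factors, and a second proof, using Poisson boundaries, appeared in \cite{PB}. We use none of these results.

\subsection*{What is new}
Our contribution is a direct proof of the following statement, with an explicit sequence.

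\begin{theorem}\label{B}
Let $U$ be any nontrivial strongly continuous orthogonal representation of $\R$ on a real Hilbert space $H_\R$. Let $M=\Gamma(H_\R,U_t)''$, with free quasi-free state $\varphi$. There are a constant $\kappa>0$ and a sequence $(x_k)\in\AC(\varphi)$ such that
\[
\liminf_{k\to\infty}\|[x_k,a]\|_\varphi\ \ge\ \kappa\,\|a-\varphi(a)\|_\varphi
\qquad\text{for all }a\in M.
\]
\end{theorem}

Each $x_k$ is a scalar multiple of $c^{*k}c^k-c^{*(k-1)}c^{k-1}$ for one standard generator $c=c_k$ of $M$. The main step is the exact commutator identity \eqref{key} below. The proof needs only the definition of $M$ and the formula for its modular operator. It uses no free product decomposition, $14\varepsilon$ lemma or ultrapower, and it does not distinguish between spectral types of $U$.

\begin{proof}[Theorem~\ref{B} implies Theorem~\ref{A}]
If $U$ is trivial, then $\varphi$ is a trace. So $U$ is nontrivial when $M$ is of type $\mathrm{III}_1$. For $a\in\AB(\varphi)$ we have $\|[x_k,a]\|_\varphi\to0$, and hence $a=\varphi(a)$.

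The last assertion of Theorem~\ref{A} follows, exactly as in \cite{Ho}, from Haagerup's characterization \cite[Theorem~3.1]{Ha}: \emph{if $\varphi$ is a faithful normal state on a type $\mathrm{III}_1$ factor $M$ with separable predual, then $\AB(\varphi)=\C$ if and only if $(M^\psi)'\cap M=\C$ for some faithful normal state $\psi$.} This result is not used anywhere else.
\end{proof}

\subsection*{Sources of the ideas}
Approximate eigenvectors were used for this problem in \cite{HI20}. For exact eigenvectors, Bikram, Mukherjee, Ricard and Wang \cite{BMRW} used the powers of $c$ and their uniform upper bound to study relative commutants of centralizers in $q$-deformed algebras. Their two-dimensional result assumes that the eigenvalue parameter is small. Our $x_k$ is the Wick operator of a tensor $f^{\otimes k}\otimes e^{\otimes k}$, and such operators and their uniform boundedness also appear in \cite[Section~6]{Sel}. Comparing left and right multiplication on long words goes back to Popa's asymptotic orthogonality argument \cite{Po}.

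\section{Notation}

Let $H$ be the complexification of $H_\R$, with conjugation $\zeta\mapsto\overline\zeta$, and write $U_t=A^{it}$ on $H$. For an interval $I\subset\R$, let $H(I)$ be the corresponding spectral subspace of $\log A$. The conjugation is antilinear and commutes with $U_t$, so it maps $H(I)$ onto $H(-I)$.

On the full Fock space $\mathcal F=\C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$, let $\ell(\zeta)\eta=\zeta\otimes\eta$ be the left creation operator. It satisfies $\ell(\zeta')^*\ell(\zeta)=\langle\zeta,\zeta'\rangle1$. We write elementary tensors as words, so that $f^ke^k$ means $f^{\otimes k}\otimes e^{\otimes k}$ and the empty word is $\Omega$.

For $\zeta\in\dom A^{-1/2}$ put
\[
T\zeta=\overline{A^{-1/2}\zeta},\qquad W(\zeta)=\ell(\zeta)+\ell(T\zeta)^*.
\]
Let $\mathcal P$ be the unital $*$-algebra generated by the $W(\zeta)$. Shlyakhtenko's free Araki--Woods algebra is $M=\Gamma(H_\R,U_t)''=\mathcal P''$, and its free quasi-free state is $\varphi(a)=\langle a\Omega,\Omega\rangle$. Thus $\|a\|_\varphi=\|a\Omega\|$.

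We use two basic facts from the construction in \cite{Sh}. The vector $\Omega$ is cyclic and separating for $M$, and its modular operator satisfies
\begin{equation}\label{modular}
\Delta^{it}=(A^{-it})^{\otimes n}\quad\text{on }H^{\otimes n}.
\end{equation}
We write $J$ for the modular conjugation.

\section{A computation with two isometries}

In this section, fix orthonormal vectors $e,f\in H$ and a number $0<\mu<1$. Put
\[
E=\ell(e),\qquad F=\ell(f),\qquad c=E+\mu F^*,\qquad
\kappa(\mu)=\prod_{j\ge1}(1-\mu^j)>0.
\]
The operators $E$ and $F$ are isometries with $F^*E=0$. Hence $F^*c=\mu F^{*2}$, and by iteration $F^*c^{k-1}=\mu^{k-1}F^{*k}$. Therefore
\begin{equation}\label{rec}
c^k=Ec^{k-1}+\mu^kF^{*k}\qquad(k\ge1).
\end{equation}
In particular, $c^k\Omega=e^k$.

\begin{lemma}\label{powers}
For all $k\ge0$ and $\eta\in\mathcal F$,
\[
\kappa(\mu)\|\eta\|\le\|c^k\eta\|\le(1-\mu)^{-1}\|\eta\|.
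\]
\end{lemma}

\begin{proof}
By \eqref{rec}, $\|c^k\|\le\|c^{k-1}\|+\mu^k$, which gives the upper bound. For the lower bound, we first show by induction that
\begin{equation}\label{dom}
\|c^{k-1}\eta\|\ge\|F^{*k}\eta\|\qquad(k\ge1).
\end{equation}
This is clear for $k=1$. Assume it for $k$, and put $u=Ec^{k-1}\eta$, $v=F^{*k}\eta$ and $t=\mu^k$. Then
\[
\|u+tv\|^2-\|tu+v\|^2=(1-t^2)\bigl(\|u\|^2-\|v\|^2\bigr)\ge0.
\]
Since $F^*u=0$, it follows that
\[
\|c^k\eta\|=\|u+tv\|\ge\|tu+v\|\ge\|F^*(tu+v)\|=\|F^{*(k+1)}\eta\|.
\]
This proves \eqref{dom}. Now \eqref{rec} and \eqref{dom} give $\|c^k\eta\|\ge(1-\mu^k)\|c^{k-1}\eta\|$, and the lower bound follows by iteration.
\end{proof}

\begin{lemma}\label{comm}
For $k\ge1$, the self-adjoint operator
\[
x=\mu^{-k}\bigl(c^{*k}c^k-c^{*(k-1)}c^{k-1}\bigr)
\]
satisfies $\|x\|\le2/(1-\mu)$ and $x\Omega=f^ke^k$. If $b\in\mathcal P$ is a polynomial of degree at most $d$ in the generators and $k>2d$, then
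\[
\|[x,b]\Omega\|\ge\kappa(\mu)\,\|b-\varphi(b)\|_\varphi .
\]
\end{lemma}

\begin{proof}
Let $V$ be the isometry $F^kE$. The adjoint of \eqref{rec} gives $c^{*k}E=c^{*(k-1)}+\mu^kV$. Multiplying \eqref{rec} on the left by $c^{*k}$, we therefore get
\begin{equation}\label{x}
x=Vc^{k-1}+c^{*k}F^{*k}.
\end{equation}
Hence $x\Omega=Ve^{k-1}=f^ke^k$, and $\|x\|\le2/(1-\mu)$ by Lemma~\ref{powers}.

We claim that, for some scalar $\alpha$,
\begin{equation}\label{key}
V^*[x,b]\Omega=c^{k-1}(b-\alpha)\Omega .
\end{equation}
The vector $b\Omega$ is a sum of tensors of length at most $d<k$, so $F^{*k}b\Omega=0$. By \eqref{x},
\[
V^*xb\Omega=c^{k-1}b\Omega.
\]

To compute $V^*bx\Omega$, extend $\{e,f\}$ to an orthonormal basis of $H$. The words in this basis form an orthonormal basis of $\mathcal F$, and $V^*$ kills every such word that does not begin with $f^ke$. A product of at most $d$ creation and annihilation operators can remove only the first $d$ letters of a word. So
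\[
bx\Omega=(bf^d)\otimes f^{k-d}e^k,
\]
and this vector lies in the closed span of the words $wf^{k-d}e^k$ with $w$ of length at most $2d$.

Suppose that one of these words begins with $f^ke$. Then $w$, being shorter than $k$, is a power of $f$. The word is thus $f^me^k$ for some $m$, and necessarily $m=k$. So for some scalar $\alpha$,
\[
V^*bx\Omega=\alpha V^*(f^ke^k)=\alpha e^{k-1}=\alpha c^{k-1}\Omega .
\]
This proves \eqref{key}. By Lemma~\ref{powers},
\[
\|[x,b]\Omega\|\ge\kappa(\mu)\|b\Omega-\alpha\Omega\|
\ge\kappa(\mu)\|b\Omega-\varphi(b)\Omega\|,
\]
because $\varphi(b)\Omega$ is the orthogonal projection of $b\Omega$ onto $\C\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

\subsection*{The sequence}
Since $U$ is nontrivial and the spectrum of $\log A$ is symmetric, there is $\gamma>0$ with $H([\gamma,\infty))\ne0$. Put $\rho=\exp(-\gamma/2)<1$ and $\kappa=\kappa(\rho)$.

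For each $k\ge1$, choose an interval $I_k\subset[\gamma,\infty)$ of length $k^{-2}$ with $H(I_k)\ne0$, and a unit vector $e_k\in H(I_k)$. Then $Te_k=\mu_kf_k$, where $f_k$ is a unit vector in $H(-I_k)$ and
\[
0<\mu_k=\|A^{-1/2}e_k\|\le\rho .
\]
The intervals $I_k$ and $-I_k$ are disjoint, so $e_k\perp f_k$. Apply Lemma~\ref{comm}, with exponent $k$, to
\[
c_k=\ell(e_k)+\mu_k\ell(f_k)^*=W(e_k)\in M.
\]
We obtain self-adjoint elements $x_k\in M$ with $\|x_k\|\le2/(1-\rho)$ and $x_k\Omega=f_k^{\otimes k}\otimes e_k^{\otimes k}$. Since $\kappa(\mu_k)\ge\kappa$, they satisfy
\begin{equation}\label{poly}
\liminf_k\|[x_k,b]\|_\varphi\ge\kappa\,\|b-\varphi(b)\|_\varphi
\qquad(b\in\mathcal P).
\end{equation}

\subsection*{The sequence lies in $\AC(\varphi)$}
A sum of $k$ numbers from $I_k$ and $k$ numbers from $-I_k$ has modulus at most $1/k$. By \eqref{modular}, the unit vector $x_k\Omega$ therefore lies in the spectral subspace of $\log\Delta$ for $[-1/k,1/k]$.

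Put $z_k=x_k-Jx_kJ$. This is a self-adjoint operator of norm at most $C=4/(1-\rho)$. As $x_k=x_k^*$, we have $Jx_kJ\Omega=\Delta^{1/2}x_k\Omega$, so
\[
\varepsilon_k:=\|z_k\Omega\|=\|(1-\Delta^{1/2})x_k\Omega\|
\le\exp\bigl(\tfrac1{2k}\bigr)-1\longrightarrow0 .
\]
Since $Jx_kJ\in M'$, we have $[x_k,y]=z_ky-yz_k$ for every $y\in M$. Hence
\begin{equation}\label{est}
|\varphi([x_k,y])|\le2\varepsilon_k\|y\|,
\qquad
\|[x_k,y]\|_\varphi\le C\|y\|_\varphi+\varepsilon_k\|y\|.
\end{equation}
The first inequality says that $\|x_k\varphi-\varphi x_k\|\le2\varepsilon_k$. Thus $(x_k)\in\AC(\varphi)$.

\subsection*{Passing from $\mathcal P$ to $M$}
Let $a\in M$ and $b\in\mathcal P$. Combining \eqref{poly} with the second inequality in \eqref{est} for $y=a-b$ gives
\[
\liminf_k\|[x_k,a]\|_\varphi\ge\kappa\,\|b-\varphi(b)\|_\varphi-C\,\|a-b\|_\varphi .
\]
Since $\mathcal P$ is strongly dense in $M$, we may let $\|a-b\|_\varphi\to0$. The right-hand side then tends to $\kappa\|a-\varphi(a)\|_\varphi$. This proves Theorem~\ref{B}. \qed

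\begin{remark}
Factoriality of $M$ was not used. It follows from Theorem~\ref{B}, since central elements commute with every $x_k$.

If $A$ has an eigenvalue different from $1$, then it has one greater than $1$, and we may take all the $e_k$ equal to a corresponding unit eigenvector. Then $x_k\in M^\varphi$ by \eqref{modular}, and Theorem~\ref{B} gives $(M^\varphi)'\cap M=\C$ directly. In particular, the same computation reproves the result of \cite{Sh} that the centralizer has trivial relative commutant when $U$ is nontrivial and almost periodic.
\end{remark}

\end{document}
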